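\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wo}{w_\circ}
\newcommand{\eu}{\mathrm{e}_{\bu}}
\newcommand{\du}{\mathrm{d}^{(v)}_{\bu}}

\begin{document}

\title{A Short Proof of the Rational Coxeter--Catalan Enumeration}
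\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin, Lam, Trinh, and Williams constructed rational noncrossing Catalan and parking objects for finite Coxeter groups, and counted them by means of Lusztig's exotic Fourier transform and rational Cherednik algebras. We give a short proof of both counts and of their $q$-analogues, in full generality, that needs neither tool and makes no use of the classification. The main step is to apply a ring automorphism that raises the eigenvalues of Coxeter elements in the Hecke algebra to the $p$th power.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{\texorpdfstring{Rational $W$-Catalan numbers}{Rational W-Catalan numbers}}

For coprime positive integers $n$ and $p$, the number of Dyck paths in a $p\times n$ rectangle is $\frac1{n+p}\binom{n+p}{n}$. This is the case $W=\mathfrak S_n$ of a number attached to any finite irreducible Coxeter system $(W,S)$. Throughout, we fix such a system, with rank $r$, Coxeter number $h$, degrees $d_1\le\dots\le d_r$, and exponents $e_i=d_i-1$. For $p>0$ coprime to $h$, put
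\[
 \Cat_p(W;q)\coloneqq\prod_{i=1}^r\frac{[p+(pe_i\bmod h)]_q}{[d_i]_q},
 \qquad \Cat_p(W)\coloneqq\Cat_p(W;1),
\]
where $[a]_q=1+q+\dots+q^{a-1}$ and residues are taken in $\{0,\dots,h-1\}$. In this generality, these \emph{rational $W$-Catalan numbers} go back to Gordon--Griffeth~\cite{GG}.

\subsection{\texorpdfstring{Rational $W$-noncrossing and parking objects}{Rational W-noncrossing and parking objects}}

Let $\bw=(s_1,\dots,s_m)$ be a word in $S$. An \emph{$e$-subword} of $\bw$ is a sequence $\bu=(u_1,\dots,u_m)$ with $u_i\in\{s_i,e\}$ whose product is the identity $e$. Given $v\in W$, it traces out a closed walk $x_i=vu_1\cdots u_i$ from $x_0=v$ to $x_m=v$. We call $\bu$ \emph{$v$-distinguished} if $u_i=s_i$ whenever $\ell(x_{i-1}s_i)<\ell(x_{i-1})$. Let $\eu$ count the indices $i$ with $u_i=e$, and let $\du$ count those with $\ell(x_i)<\ell(x_{i-1})$.

Fix a \emph{Coxeter word} $\bc=(s_1,\dots,s_r)$, that is, an ordering of $S$, and write $\bc^p$ for $\bc$ repeated $p$ times.

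\begin{definition}[\cite{GLTW}]
Let $\mathcal M^{(v)}_{e,\bc^p}(W)$ consist of the $v$-distinguished $e$-subwords $\bu$ of $\bc^p$ with $\eu=r$. The sets of \emph{maximal $\bc^p$-Deograms} and of \emph{rational noncrossing parking objects} are, respectively,
\[
 \mathcal M_{e,\bc^p}(W)\coloneqq\mathcal M^{(e)}_{e,\bc^p}(W)
 \qquad\text{and}\qquad
 \mathcal P_{e,\bc^p}(W)\coloneqq\bigsqcup_{v\in W}\mathcal M^{(v)}_{e,\bc^p}(W).
\]
\end{definition}

Our purpose is to reprove the following theorem of Galashin, Lam, Trinh, and Williams.

\begin{theorem}[{\cite[Theorems~1.4 and~1.8]{GLTW}}]\label{thm:count}
If $p>0$ is coprime to $h$, then
\[
 |\mathcal M_{e,\bc^p}(W)|=\Cat_p(W)
 \qquad\text{and}\qquad
 |\mathcal P_{e,\bc^p}(W)|=p^r.
\]
\end{theorem}

\subsection{\texorpdfstring{$q$-Deformations and Hecke algebra traces}{q-Deformations and Hecke algebra traces}}

We also reprove its $q$-analogue. Summing over all $v$-distinguished $e$-subwords $\bu$ of $\bw$, define
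\begin{equation}\label{eq:R}
 R^{(v)}_{e,\bw}(q)\coloneqq\sum_{\bu}(q-1)^{\eu}q^{\du}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.9]{GLTW}}]\label{thm:q}
If $p>0$ is coprime to $h$, then
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R^{(e)}_{e,\bc^p}(q)=(q-1)^r\,\Cat_p(W;q)$;
\item $\sum_{v\in W}R^{(v)}_{e,\bc^p}(q)=(q-1)^r\,[p]_q^r$.
\end{enumerate}
\end{theorem}

Here is the plan. For $J\subseteq S$, let $c_J$ be the product of the elements of $J$ in the order given by $\bc$. Put $c=c_S$ and $N=rh/2$. The left-hand side of (1) equals $\tau(T_c^p)$ for a trace $\tau$ on the Hecke algebra. We allow $p$ to be negative, set $F_J(p)\coloneqq\tau(T_{c_J}^p)$, and prove three identities for $p$ coprime to $h$:
\begin{align}
 F_S(p)&=0 &&\text{if $-h<p<0$,}\tag{A}\label{A}\\
 F_S(-h-p)&=(-1)^rq^{-rp-N}F_S(p),\tag{B}\label{B}\\
 q^{rp}F_S(-p)&=\sum_{J\subseteq S}(1-q^p)^{r-|J|}F_J(p) &&\text{if $p$ is coprime to $|W|$.}\tag{C}\label{C}
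\end{align}
The product formula satisfies them too. Since the reflections $p\mapsto-p$ and $p\mapsto-h-p$ compose to a translation by $h$, the identities force the two sides to agree, by induction on the rank.

The key identity is \eqref{C}. For $p=1$, it comes from multiplying out the quadratic relations. We pass from $1$ to $p$, one character at a time, by the automorphism that sends $q\mapsto q^p$ and raises roots of unity to the $p$th power. The same automorphism reduces part (2) to the trivial case $p=1$.

Section~\ref{sec:coxeter} treats the product formula, and Section~\ref{sec:words} deduces Theorem~\ref{thm:count} from Theorem~\ref{thm:q}. We prove \eqref{A} and \eqref{B} in Section~\ref{sec:hecke}, and then \eqref{C} and Theorem~\ref{thm:q} in Section~\ref{sec:char}.

\subsection{Earlier work}

The proof in \cite{GLTW} writes $\tau(T_c^p)$ as a sum of products of fake and generic degrees. It exchanges the two kinds of degree using Lusztig's exotic Fourier transform, whose relevant properties are established case by case. It then evaluates the new sum using block theory and modules for the rational Cherednik algebra \cite{GG,Trinh}. The generalizations by Miller~\cite{Miller} and Trinh--Williams~\cite{TW} build on this machinery, and Defant--Williams~\cite{DW} take the trace formula as an input. From \cite{GLTW} we keep the ideas of converting \eqref{eq:R} into a trace and of expanding that trace in characters, but we never need to know the coefficients of the expansion.

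For $q=1$ and $p\equiv1\pmod h$, maximal Deograms are in bijection with multichains of noncrossing partitions \cite[Section~8]{GLTW}. Douvropoulos and Josuat-Verg\`es~\cite{DJV} count the latter in a type-independent way, by matching combinatorial recursions with algebraic ones; see also Chapuy--Douvropoulos~\cite{CD} for maximal chains. We too match two recursions. Our use of the sign character for this purpose follows Solomon's computation of the Poincar\'e polynomial~\cite{Sol66}.

Several other steps have precedents. Identity \eqref{B} is an instance of the full-twist duality of K\'alm\'an~\cite{Kalman}, which appears for general $W$ in \cite{DW}. Lemma~\ref{lem:eigen} uses Springer's determinant argument; see \cite[Theorem~9.2.2]{GP} and \cite{BM}. Douvropoulos~\cite{Dou} used the eigenvalues of the full twist to count reflection factorizations without evaluating individual characters. Finally, Gordon--Griffeth~\cite{GG} move from the Cherednik parameter $1/h$ to $p/h$ by an equivalence of categories involving a Galois twist, and our automorphism can be seen as an elementary counterpart of that step. What we have not found in the literature is identity \eqref{C}, together with the observation that \eqref{A}--\eqref{C} determine the trace.

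%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coxeter Groups}\label{sec:coxeter}

\subsection{Preliminaries}

Let $V$ be the complexified reflection representation, $\varepsilon$ the sign character, and $\wo$ the longest element of $W$. Let $\zeta=\exp(2\pi i/h)$. For $J\subseteq S$, the restriction of $V$ to the parabolic subgroup $W_J$ is the direct sum of the reflection representations of the irreducible components of $W_J$ and $r-|J|$ trivial representations. We use the following classical facts.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W:conj} Let $(g_s)_{s\in J}$ be elements of a group such that $g_sg_t=g_tg_s$ whenever $st=ts$. Then the products of the $g_s$ in the various orderings of $J$ are all conjugate, because the Coxeter diagram is a forest \cite[V, \S6.1, Lemma~1]{Bou}.

\item\label{W:bip} Split $S$ into two sets of pairwise commuting reflections, with products $c_+$ and $c_-$. The alternating products $c_+c_-c_+\cdots$ and $c_-c_+c_-\cdots$, each with $h$ factors, give reduced words for $\wo$. In particular, $\ell(\wo)=N$. See \cite[V, \S6, Exercise~2]{Bou} or \cite[Lemma~5.8]{BS}.

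\item\label{W:exp} The element $c$ has order $h$, and its eigenvalues on $V$ are the $\zeta^{e_i}$. Moreover, $e_1=1$ and $e_i+e_{r+1-i}=h$ \cite[\S\S3.16--3.19]{Hum}.

\item\label{W:sign} We have $\sum_{J\subseteq S}(-1)^{|J|}\Ind_{W_J}^W1=\varepsilon$ \cite{Sol66}; see also \cite[\S1.16]{Hum}.

\item\label{W:OS} Let $U$ be a Galois conjugate of $V$, and let $m_1,\dots,m_r\ge0$ be the degrees in which $U$ occurs in the coinvariant algebra. By Solomon~\cite{Sol63} for $U=V$, and by Orlik--Solomon \cite[\S3]{OS} in general,
\begin{equation}\label{eq:OS}
 \frac1{|W|}\sum_{w\in W}\frac{\det(1-tw\mid U)}{\det(1-qw\mid V)}
 =\prod_{i=1}^r\frac{1-tq^{m_i}}{1-q^{d_i}}.
\end{equation}
The eigenvalues of $c$ on $U$ are the $\zeta^{m_i}$ \cite[Proposition~4.5]{Spr}. (Both $V$ and $U$ are self-dual, so conventions about duals play no role.)
\end{enumerate}

\subsection{The product formula}

For every $p\in\Z$ coprime to $h$, let
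\[
 G_S(p)\coloneqq\prod_{i=1}^r\frac{q^{p+(pe_i\bmod h)}-1}{[d_i]_q}.
\]
For $p>0$, this is $(q-1)^r\Cat_p(W;q)$. If $p$ is coprime to $|W|$, then it is coprime to the Coxeter number of each irreducible component of each $W_J$. In that case we let $G_J(p)$ be the product of the corresponding expressions for the components of $W_J$, with $G_\varnothing(p)=1$.

\begin{proposition}\label{prop:G}
Identities \eqref{A}, \eqref{B}, and \eqref{C} hold with $G$ in place of $F$.
\end{proposition}

\begin{proof}
Put $a_i=(pe_i\bmod h)$. By \ref{W:exp}, we have $a_i\ne0$ and $a_i+a_{r+1-i}=h$, so $\sum a_i=N=\sum e_i$. If $-h<p<0$, then $a_r=-p$, which gives \eqref{A}. Replacing $p$ by $-h-p$ replaces $a_i$ by $h-a_i$, and hence negates $p+a_i$. This gives \eqref{B}.

Now let $p$ be coprime to $|W|$. Choose a Galois automorphism that raises the $|W|$th roots of unity to the $p$th power, and let $U$ be the resulting conjugate of $V$. The eigenvalues of $w$ on $U$ are those of $w^p$ on $V$. Taking $w=c$, we can number the $m_i$ in \ref{W:OS} so that $m_i\equiv a_i\pmod h$, and then $m_i\ge a_i$. The coefficient of $t^r$ on the left of \eqref{eq:OS} is asymptotic to $q^{-r}$ as $q\to\infty$, since $w$ has determinant $\varepsilon(w)$ on both $U$ and $V$. Thus $\sum m_i=\sum d_i-r=N$, and so $m_i=a_i$ for all $i$. Setting $t=q^p$ in \eqref{eq:OS} yields
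\[
 G_S(p)=(q-1)^r(f_p,1)_W,
 \qquad\text{where}\quad
 f_p(w)\coloneqq\frac{\det(1-q^pw^p\mid V)}{\det(1-qw\mid V)}
\]
and $(-,-)_W$ is the usual bilinear pairing of class functions. The same formula applies to each component of $W_J$. Each trivial summand of $V|_{W_J}$ contributes a factor $(1-q^p)/(1-q)$ to $f_p$, so
\[
 (1-q^p)^{r-|J|}G_J(p)=(-1)^{|J|}(1-q)^r(f_p,1)_{W_J}.
\]
By \ref{W:sign} and Frobenius reciprocity, the sum of these terms over $J\subseteq S$ is $(1-q)^r(f_p,\varepsilon)_W$. On the other hand, $p$ is odd, so factoring $-w^{-p}$ out of $q^p-w^{-p}$ shows that $q^{rp}f_{-p}=(-1)^r\varepsilon f_p$. Hence $q^{rp}G_S(-p)=(1-q)^r(f_p,\varepsilon)_W$ as well, proving \eqref{C}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Words and Subwords}\label{sec:words}

The sum \eqref{eq:R} is a weighted count of closed walks based at $v$. A walk at $x$ that reads the letter $s$ has the following options:
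\begin{itemize}
\item if $\ell(xs)>\ell(x)$, it moves to $xs$ with weight $1$, or stays at $x$ with weight $q-1$;
\item if $\ell(xs)<\ell(x)$, it moves to $xs$ with weight $q$.
\end{itemize}

\begin{example}\label{ex:p=1}
The letters of $\bc$ are distinct, so its only $e$-subword is $(e,\dots,e)$. This subword is $v$-distinguished exactly when $v$ has no descents, that is, when $v=e$. Therefore $\sum_vR^{(v)}_{e,\bc}(q)=(q-1)^r$.
\end{example}

\begin{lemma}
Theorem~\ref{thm:q} implies Theorem~\ref{thm:count}.
\end{lemma}

\begin{proof}
Expanded in powers of $q-1$, the weight of $\bu$ has lowest term $(q-1)^{\eu}$. Lowest terms cannot cancel, so a sum of weights vanishes at $q=1$ to order $\min\eu$, and its lowest coefficient counts the subwords attaining this minimum. For the two sums in Theorem~\ref{thm:q}, the order is $r$ and the coefficients are $\Cat_p(W)$ and $p^r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
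\section{The Hecke Algebra}\label{sec:hecke}

\subsection{Two traces}

Let $\CC[q^\Q]$ be the ring of finite linear combinations of the powers $q^a$ with $a\in\Q$, and let $K$ be an algebraic closure of its fraction field. The \emph{Hecke algebra} $\HH$ has $K$-basis $\{T_w\}_{w\in W}$, with $T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $(T_s-q)(T_s+1)=0$ for $s\in S$. The last relation can be written as
\begin{equation}\label{eq:quad}
 qT_s^{-1}=T_s+1-q.
\end{equation}
The $T_w$ with $w\in W_J$ span the Hecke algebra $\HH_J$ of $W_J$.

The assignment $T_s\mapsto-qT_s^{-1}$ preserves the braid and quadratic relations, so it defines an involutive $K$-algebra automorphism $\iota$ of $\HH$. We obtain a second basis
\[
 B_w\coloneqq\varepsilon(w)\iota(T_w)=q^{\ell(w)}T_{w^{-1}}^{-1}.
\]
For $a\in\HH$, let $\tau(a)$ be the coefficient of $B_e=1$ when $a$ is written in this basis, and let $\rho(a)$ be the trace of right multiplication by $a$ on $\HH$. Transporting the standard formula for the coefficient of $T_e$ in $T_xT_y$ \cite[Proposition~8.1.1]{GP} along $\iota$ gives
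\begin{equation}\label{eq:dual}
 \tau(B_xB_y)=\begin{cases}q^{\ell(x)}&\text{if $xy=e$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\tau$ is a \emph{trace}: it is linear and $\tau(ab)=\tau(ba)$.

\begin{lemma}\label{lem:transfer}
For $p>0$, we have $R^{(e)}_{e,\bc^p}(q)=\tau(T_c^p)$ and $\sum_vR^{(v)}_{e,\bc^p}(q)=\rho(T_c^p)$.
\end{lemma}

\begin{proof}
We have $T_s=B_s+q-1$ and $B_sT_s=q$. Hence $B_xT_s=B_{xs}+(q-1)B_x$ if $\ell(xs)>\ell(x)$, and $B_xT_s=qB_{xs}$ otherwise. These are the weights from Section~\ref{sec:words}, so $R^{(v)}_{e,\bc^p}(q)$ is the coefficient of $B_v$ in $B_vT_c^p$.
\end{proof}

As in the introduction, set $F_J(p)=\tau(T_{c_J}^p)$ for $p\in\Z$. By \ref{W:conj}, applied in the unit group of $\HH$, reordering $J$ replaces $T_{c_J}$ by a conjugate. Thus $F_J$ does not depend on $\bc$. The trace $\tau$ restricts to the corresponding trace on $\HH_J$. By \eqref{eq:dual}, we have $\tau(ab)=\tau(a)\tau(b)$ for $a\in\HH_I$ and $b\in\HH_{I'}$ when $I\cap I'=\varnothing$. So $F_J$, like $G_J$, is a product over the irreducible components of $W_J$.

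\subsection{The full twist}

\begin{lemma}\label{lem:twist}
The element $T_{\wo}^2$ is central in $\HH$, and $T_c^h=T_{\wo}^2$ for every ordering of $S$.
\end{lemma}

\begin{proof}
For $s\in S$, let $s'=\wo s\wo\in S$. Then $T_{s'}T_{\wo}=T_{s'}T_{\wo s}T_s=T_{\wo}T_s$, and using this twice shows that $T_{\wo}^2$ commutes with $T_s$. The equality holds for $c=c_+c_-$ by \ref{W:bip}, and follows for the other orderings by conjugation.
\end{proof}

\begin{proposition}\label{prop:AB}
Identities \eqref{A} and \eqref{B} hold.
\end{proposition}

\begin{proof}
For \eqref{A}, we may take $c=c_+c_-$. Let $0<n<h$, and cut the $2n$ factors of $(c_+c_-)^n$ into two equal halves. Both halves are reduced by \ref{W:bip}, so $T_c^n=T_xT_y$ with $xy=c^n\ne e$. Then $T_c^{-n}$ is a multiple of $B_{y^{-1}}B_{x^{-1}}$, and $F_S(-n)=0$ by \eqref{eq:dual}.

For \eqref{B}, we claim that
\begin{equation}\label{eq:kalman}
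 \tau\bigl(\iota(a)T_{\wo}^{-2}\bigr)=q^{-N}\tau(a)\qquad\text{for all $a\in\HH$.}
\end{equation}
It suffices to take $a=B_x$. Since $T_{\wo}=T_{\wo x^{-1}}T_x$, we have
\[
 \iota(B_x)T_{\wo}^{-2}=\varepsilon(x)T_{\wo x^{-1}}^{-1}T_{\wo}^{-1}
 =\varepsilon(x)q^{\ell(x)-2N}B_{x\wo}B_{\wo},
\]
and the claim follows from \eqref{eq:dual}. Now take $a=T_c^p$. As $\iota(T_c)=(-q)^rT_{c^{-1}}^{-1}$ and $T_{\wo}^2=T_{c^{-1}}^h$, equation \eqref{eq:kalman} becomes $(-q)^{rp}F_S(-p-h)=q^{-N}F_S(p)$. Finally, $(-1)^{rp}=(-1)^r$: if $p$ is even, then $h$ is odd, so $r$ is even because $rh=2N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characters of the Hecke Algebra}\label{sec:char}

By a \emph{module} we mean a finite-dimensional right module, and by a \emph{character} the trace function of a module. For example, $\rho$ is a character.

The determinant of the matrix $(\rho(T_xT_y))_{x,y}$ is a polynomial in $q$ with value $\pm|W|^{|W|}$ at $q=1$. So the trace form of $\HH$ is nondegenerate, and $\HH$ is a product of matrix algebras over $K$. Consequently, every trace on $\HH$, and $\tau$ in particular, is a $K$-linear combination of characters.

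\subsection{Eigenvalues of Coxeter elements}

\begin{lemma}\label{lem:eigen}
Let $J\subseteq S$, and let $k$ be the order of $c_J$. Each eigenvalue of $T_{c_J}$ on an $\HH$-module has the form $\xi q^a$, with $\xi^k=1$ and $a\in\Q$.
\end{lemma}

\begin{proof}
The Coxeter number of each component of $W_J$ divides $k$, so $T_{c_J}^k$ is central in $\HH_J$ by Lemma~\ref{lem:twist}. A given eigenvalue $\lambda$ occurs on some simple $\HH_J$-module, say of dimension $d$, on which $T_{c_J}^k$ must act as the scalar $\lambda^k$. The only possible eigenvalues of $T_s$ are $q$ and $-1$, so taking determinants gives $\lambda^{kd}=\pm q^j$ for some $j\in\Z$. Hence $\lambda=\xi q^a$ with $\xi$ a root of unity and $a\in\Q$.

In particular, the characteristic polynomial of $T_{c_J}$ on the regular module, which lies in $\Z[q][X]$, factors as $\prod_i(X-\xi_iq^{a_i})$. The homomorphism $\CC[q^\Q]\to\CC$ sending every $q^a$ to $1$ turns it into the characteristic polynomial of $c_J$ on $\CC[W]$. Thus $\xi_i^k=1$ for all $i$. As the regular module is faithful, every eigenvalue on any module is among the $\xi_iq^{a_i}$.
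\end{proof}

\subsection{The parabolic recurrence}

Let $\mu$ be the group of $|W|$th roots of unity, and let $\Lambda=\Q(\mu)[q^\Q]\subseteq K$. For $p\in\Z$ coprime to $|W|$, define a ring automorphism $\psi_p$ of $\Lambda$ by
\[
 \psi_p(\xi)=\xi^p\quad(\xi\in\mu),\qquad \psi_p(q^a)=q^{pa}\quad(a\in\Q).
\]
By Lemma~\ref{lem:eigen}, each eigenvalue $\lambda$ of $T_{c_J}^{\pm1}$ lies in $\Lambda$ and satisfies $\psi_p(\lambda)=\lambda^p$. Summing over eigenvalues, we get
\begin{equation}\label{eq:adams}
 \psi_p\bigl(\chi(T_{c_J}^{\pm1})\bigr)=\chi(T_{c_J}^{\pm p})
 \qquad\text{for every character $\chi$ and every $J\subseteq S$.}
\end{equation}

\begin{proposition}\label{prop:C}
Identity \eqref{C} holds.
\end{proposition}

\begin{proof}
Multiplying the relations \eqref{eq:quad} in the order $\bc$ gives
\[
 q^rT_{c^{-1}}^{-1}=(T_{s_1}+1-q)\cdots(T_{s_r}+1-q)=\sum_{J\subseteq S}(1-q)^{r-|J|}T_{c_J}.
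\]
Evaluate a character $\chi$ on both sides, recalling that $T_{c^{-1}}$ is conjugate to $T_c$, and then apply $\psi_p$. By \eqref{eq:adams}, the result is
\[
 q^{rp}\chi(T_c^{-p})=\sum_{J\subseteq S}(1-q^p)^{r-|J|}\chi(T_{c_J}^p).
\]
This last identity is $K$-linear in $\chi$, so it also holds with $\tau$ in place of $\chi$.
\end{proof}

We still have to reach the integers that are coprime to $h$ but not to $|W|$. Consider $K$-valued functions on the set of integers coprime to $h$. Call such a function a \emph{$q$-quasipolynomial} if, on each residue class modulo $h$, it is a finite $K$-linear combination of the functions $p\mapsto q^{ap}$ with $a\in\Q$. The $q$-quasipolynomials form a $K$-algebra that is stable under $p\mapsto-p$. It contains $G_S$ by definition. By Lemma~\ref{lem:eigen} with $J=S$ and $k=h$, it contains $p\mapsto\chi(T_c^p)$ for every character $\chi$, and therefore it contains $F_S$.

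\begin{lemma}\label{lem:interp}
A $q$-quasipolynomial that vanishes at all integers coprime to $|W|$ is zero.
\end{lemma}

\begin{proof}
On a given residue class, the function is a Laurent polynomial over $K$ evaluated at $q^{p/m}$, for a fixed integer $m>0$. By the Chinese remainder theorem, the class contains infinitely many integers coprime to $|W|$. So the Laurent polynomial has infinitely many roots.
\end{proof}

\subsection{\texorpdfstring{The $q$-Catalan count}{The q-Catalan count}}

\begin{proof}[Proof of Theorem~\ref{thm:q}(1)]
By Lemma~\ref{lem:transfer}, it is enough to show that $D(p)\coloneqq F_S(p)-G_S(p)$ vanishes for all $p\in\Z$ coprime to $h$. We use induction on $r$.

Suppose first that $p$ is coprime to $|W|$. Then $F_J(p)=G_J(p)$ for every $J\subsetneq S$: both equal $1$ if $J=\varnothing$, and otherwise we apply the inductive hypothesis to the components of $W_J$. Subtracting \eqref{C} for $G$ from \eqref{C} for $F$ (Propositions~\ref{prop:G} and~\ref{prop:C}) leaves
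\[
 q^{rp}D(-p)=D(p).
\]
By Lemma~\ref{lem:interp}, this holds for all $p$ coprime to $h$. So the zero set of $D$ is stable under $p\mapsto-p$.

By Propositions~\ref{prop:G} and~\ref{prop:AB}, the function $D$ satisfies \eqref{A} and \eqref{B}. By \eqref{B}, its zero set is also stable under $p\mapsto-h-p$, and hence under translation by $\pm h$. By \eqref{A}, the zero set meets every residue class coprime to $h$. Therefore $D=0$.
\end{proof}

\subsection{\texorpdfstring{The $q$-parking count}{The q-parking count}}

\begin{proof}[Proof of Theorem~\ref{thm:q}(2)]
Example~\ref{ex:p=1} and Lemma~\ref{lem:transfer} give $\rho(T_c)=(q-1)^r$. Since $\rho$ is a character, \eqref{eq:adams} gives $\rho(T_c^p)=(q^p-1)^r$ for $p$ coprime to $|W|$. Lemma~\ref{lem:interp} extends this to all $p$ coprime to $h$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\begin{remark}[Uniformity]
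Beyond the basic theory of Coxeter groups and finite-dimensional algebras, we have quoted only \ref{W:conj}--\ref{W:OS} and \eqref{eq:dual}. All of these have classification-free proofs, so the argument is uniform throughout, including in the noncrystallographic types. The applications of Theorems~\ref{thm:count} and~\ref{thm:q} to braid Richardson varieties, noncrossing partitions, and clusters in \cite[Sections~7--8]{GLTW} thereby become independent of the exotic Fourier transform as well.
\end{remark}

\subsection{\texorpdfstring{An explicit computation in type $A$}{An explicit computation in type A}}

We close by running the recurrence for $W=\mathfrak S_3$, where $r=2$ and $h=N=3$. For odd $p$, the rank-one case gives $F_{\{s\}}(p)=(q^{p+1}-1)/(q+1)$. So for $p$ coprime to $6$, identity \eqref{C} reads
\begin{equation}\label{eq:A2}
 F_S(p)=q^{2p}F_S(-p)-(q^p-1)^2+\frac{2(q^p-1)(q^{p+1}-1)}{q+1}.
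\end{equation}
By Lemma~\ref{lem:interp}, equation \eqref{eq:A2} holds for all $p$ coprime to $3$, even though the formula for $F_{\{s\}}(p)$ fails for even $p$. From $F_S(-1)=0$ we get $F_S(1)=(q-1)^2$, and then $F_S(-4)=q^{-5}(q-1)^2$ by \eqref{B}. Taking $p=4$ in \eqref{eq:A2} now gives
\[
 \frac{F_S(4)}{(q-1)^2}=q^3-[4]_q^2+2(1+q^2)[5]_q=1+q^2+q^3+q^4+q^6=\Cat_4(\mathfrak S_3;q).
\]
At $q=1$, this counts the five maximal $\bc^4$-Deograms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
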